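\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Type I blow-up for a slightly supercritical heat equation]{Type I blow-up for the semilinear heat equation with slightly supercritical power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite time blow-up for $\partial_tu-\Delta u=|u|^{p-1}u$ in $\R^N$, $N\geq 3$. If the initial datum has norm at most $M_0$ in $\dot H^1\cap L^\infty$ and $p=\frac{N+2}{N-2}+\delta$ with $0<\delta\leq\delta_0(N,M_0)$, we show that blow-up can only occur at the self-similar rate. No symmetry, sign or monotonicity is assumed.
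\end{abstract}

\section{Introduction}
Let $N\geq3$ and $p>1$. This paper concerns real-valued solutions of the semilinear heat equation
\begin{equation}\label{eq:heat}
\begin{cases}\partial_tu-\Delta u=|u|^{p-1}u&\text{in }\R^N\times(0,T),\\ u(\cdot,0)=u_0\in\dot H^1\cap L^\infty .\end{cases}
\end{equation}
Here $\dot H^1=\{v\in L^{2^*}:\nabla v\in L^2\}$, $2^*=\frac{2N}{N-2}$, and $T$ is the maximal existence time of the bounded solution. The energy $\int\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}\,dx$ does not increase along the flow. Set $\beta:=\frac1{p-1}$. For $z=(a,\tau)$ and $r>0$, the rescaling
\[
u^{z,r}(x,t):=r^{2\beta}u(a+rx,\tau+r^2t)
\]
maps solutions to solutions and multiplies the energy by $r^{-\sigma}$, where $\sigma:=N-2-4\beta$. The critical power is therefore $p_S:=\frac{N+2}{N-2}$, and we write
\[
p=p_S+\delta,\qquad\text{so that}\qquad\sigma=(N-2)\beta\delta .
\]
If $T<\infty$, comparison with the ODE gives $\|u(t)\|_{L^\infty}\geq\kappa(T-t)^{-\beta}$ with $\kappa:=\beta^\beta$. The blow-up is of \emph{type I} if the opposite inequality holds up to a constant, and of \emph{type II} otherwise. We call $a$ a blow-up point if $u$ is unbounded in every neighbourhood of $(a,T)$. We show that, for any datum, type II blow-up is impossible in an interval of supercritical powers.

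\begin{theorem}\label{thm:main}
For every $N\geq3$ and $M_0>0$ there is $\delta_0=\delta_0(N,M_0)>0$ with the following property. Let $\|\nabla u_0\|_{L^2}+\|u_0\|_{L^\infty}\leq M_0$ and $p=p_S+\delta$ with $0<\delta\leq\delta_0$. If the solution of \eqref{eq:heat} blows up at a finite time $T$, then
\begin{equation}\label{eq:typeI}
\sup_{0\leq t<T}\,(T-t)^{\beta}\|u(t)\|_{L^\infty(\R^N)}<\infty .
\end{equation}
Moreover, for all blow-up points $a$ except finitely many, $(T-t)^\beta u(a+y\sqrt{T-t},t)$ converges to $\kappa$ or to $-\kappa$ as $t\to T$, locally uniformly in $y$.
\end{theorem}

For $p<p_S$ blow-up is always of type I, by the work of Giga and Kohn \cite{GK87} and of Giga, Matsui and Sasayama \cite{GMS}. For $p=p_S$ this is false: type II solutions exist in dimensions four, five and six \cite{Sch,dPMW5,Har}, although nonnegative ones do not exist for $N\geq7$ \cite{WW}. Type II solutions also exist above the Joseph--Lundgren exponent $p_{JL}$ \cite{HV}. In the range $p_S<p<p_{JL}$, Matano and Merle \cite{MM} excluded type II blow-up for radial solutions, in a ball and, under an additional assumption, in $\R^N$. Their proof counts intersections with the singular steady state and has no nonradial counterpart. The type I rate is also known for solutions that increase in time \cite{FM}. What happens just above $p_S$ without such structure is a well-known open question, see \cite{QS} for a survey. For $p=\frac{N+1}{N-3}$, nonradial type II solutions exist in certain bounded domains of high dimension \cite{dPMW}. To our knowledge, Theorem~\ref{thm:main} is the first exclusion of type II blow-up for large supercritical solutions without symmetry or monotonicity. We stress that $\delta_0$ depends on $M_0$: the question for a fixed power and arbitrarily large data is not decided here.

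The guiding idea comes from the work of Colombo and Haffter \cite{CH} on the defocusing wave equation. A solution of amplitude $M$ obeys the estimates of the critical problem as long as $M^\delta$ stays bounded. If these estimates can be made quantitative, and return a bound on $M$ for which $M^\delta$ is indeed bounded, the argument closes for small $\delta$. In \cite{CH} this extends a theorem that holds at $\delta=0$. Our conclusion fails at $\delta=0$, so the quantitative estimate must use the sign of $\delta$ and degenerate as $\delta\to0$.

To state it, let $\rho(y):=(4\pi)^{-N/2}e^{-|y|^2/4}$ and
\[
q(w):=\frac12|\nabla w|^2+\frac\beta2w^2-\frac{|w|^{p+1}}{p+1},\qquad E(w):=\int_{\R^N}q(w)\rho\,dy .
\]
By a solution on $(T_-,T)$ we mean a classical solution that is bounded on $\R^N\times I$ for each compact $I\subset(T_-,T)$. For $z=(a,\tau)$ and $T_-<\tau-r^2<\tau\leq T$ we set
\[
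w_z(y,s):=r^{2\beta}u(a+ry,\tau-r^2),\quad s=-2\log r,\qquad\Theta_u(z,r):=E(w_z(\cdot,s)).
\]
Let $\cS(\Lambda)$ be the class of solutions with $\Theta_u(z,r)\leq\Lambda$ for all such $z$ and $r$. It is invariant under rescaling. A sequence $u_k\in\cS(\Lambda)$, defined on $(T_k^-,T_k)$, is \emph{asymptotically self-similar} if $T_k^-\to-\infty$, $T_k\geq0$ and
\[
\Theta_{u_k}(0,r_2)-\Theta_{u_k}(0,r_1)\to0\qquad\text{for all }0<r_1<r_2 .
\]
Finally, a \emph{profile} is a $C^2$ solution, with at most polynomial growth, of
\begin{equation}\label{eq:profile}
\Delta W-\tfrac12y\cdot\nabla W-\beta W+|W|^{p-1}W=0\qquad\text{in }\R^N .
\end{equation}
The constant profiles are $0$ and $\pm\kappa$.

\begin{theorem}[A priori bound for self-similar limits]\label{thm:apriori}
There are $c_0,C>0$, depending only on $N$, such that the following holds if $\Lambda\geq3$ and
\begin{equation}\label{eq:small}
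0<\delta\leq\frac{c_0}{\Lambda\log^4\Lambda}.
\end{equation}
Every asymptotically self-similar sequence $u_k\in\cS(\Lambda)$ has a subsequence that converges, together with its spatial gradient, locally uniformly in $\R^N\times(-\infty,0)$ to $U(x,t)=(-t)^{-\beta}W(x/\sqrt{-t})$, where $W$ is a profile and
\begin{equation}\label{eq:bound}
|W(y)|\leq\delta^{-C\Lambda\log^3\Lambda}(1+|y|)^{2\beta}.
\end{equation}
Along this subsequence, $\Theta_{u_k}(z_k,r)\to\Theta_U(z,r)$ whenever $r>0$ and $z_k\to z$ in $\R^N\times(-\infty,0]$.
\end{theorem}

\begin{corollary}[Energy gap]\label{cor:gap}
After decreasing $c_0$, there is $\eta_0=\eta_0(N)>0$ such that every nonconstant profile $W$ obtained in Theorem~\ref{thm:apriori} satisfies $E(W)\geq E(\kappa)+\eta_0$.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses \eqref{eq:small} with $\Lambda$ comparable to the scaling invariant quantity $1+\|\nabla u_0\|_{L^2}^2\|u_0\|_{L^\infty}^{(N-2)\delta/2}$. For $M_0\geq3$ one can thus take $\delta_0=c(N)M_0^{-2}\log^{-4}M_0$. In Theorem~\ref{thm:apriori}, condition \eqref{eq:small} is optimal up to the logarithm. Indeed, the singular steady state $U_\infty=c_{N,p}|x|^{-2\beta}$ has $E(U_\infty)\sim1/\delta$, and the regular radial steady states converging to it (see \cite{QS}) form an asymptotically self-similar sequence in $\cS(C/\delta)$ that is unbounded at the origin.
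\end{remark}

To prove Theorem~\ref{thm:apriori} we look at the first $1/\delta$ dyadic annuli around a point. On these scales the powers $r^{-\sigma}$ and $M^\delta$ are harmless. By the pigeonhole principle there is a long chain of annuli with small energy, and the critical Sobolev inequality makes the energy decay exponentially towards its middle. The Pohozaev identity bounds $\delta$ times the potential energy enclosed by an annulus essentially by the energy of that annulus. A chain of length $\sim\log(1/\delta)$ therefore rules out concentration, and it fits well within the available scales.

Theorem~\ref{thm:apriori} controls $u$ in parabolic neighbourhoods of each blow-up point. For Theorem~\ref{thm:main} we must also treat peaks that approach a blow-up point from outside these neighbourhoods. There a dimension reduction in the spirit of \cite{Wh} shows that the energy is at most $E(\kappa)$, and Corollary~\ref{cor:gap} excludes the peaks.

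Several ingredients are not new. The monotonicity formula and the identity \eqref{eq:GK} are due to Giga and Kohn \cite{GK85,GK87}. Section~\ref{sec:small} is a version of the $\eps$-regularity theory of \cite{GK89,CDZ}, and the limit measures of Section~\ref{sec:limit} follow \cite{Lin} and, for this equation, \cite{WW}. An energy gap for bounded positive profiles, and a stratification of the blow-up set, were obtained by Wang, Wei and Wu \cite{WWW1,WWW2}. We prove the versions that we need.

\section{Preliminaries}\label{sec:prelim}
\subsection{The monotonicity formula}
The function $w=w_z$ solves
\begin{equation}\label{eq:w}
\partial_sw=\Delta w-\tfrac12y\cdot\nabla w-\beta w+|w|^{p-1}w .
\end{equation}
Multiplying by $\rho\,\partial_sw$ and by $\rho w$ gives
\begin{align}
\partial_s(q(w)\rho)&=\dv(\rho\,\partial_sw\nabla w)-(\partial_sw)^2\rho,\label{eq:loc1}\\
(|\nabla w|^2+\beta w^2-|w|^{p+1})\rho&=\dv(\rho w\nabla w)-w\,\partial_sw\,\rho.\label{eq:loc2}
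\end{align}
By parabolic regularity we may integrate over $\R^N$, which yields
\begin{equation}\label{eq:mono}
\frac{d}{ds}E(w)=-\int(\partial_sw)^2\rho,\qquad\int w\,\partial_sw\,\rho=-2E(w)+\frac{p-1}{p+1}\int|w|^{p+1}\rho .
\end{equation}
Hence $\Theta_u(z,r)$ is nondecreasing in $r$. Moreover,
\begin{equation}\label{eq:L2}
\frac{p-1}{p+1}\Big(\int w^2\rho\Big)^{\frac{p+1}2}\leq2E(w)\qquad\text{for every }s,
\end{equation}
and in particular $\Theta_u\geq0$. Indeed, by \eqref{eq:mono} and Jensen's inequality, $m(s)=\int w^2\rho$ satisfies $\frac12m'\geq\frac{p-1}{p+1}m^{(p+1)/2}-2E(w(s_0))$ for $s\geq s_0$. If \eqref{eq:L2} failed at $s_0$, then $m$ would blow up in finite time, whereas $w$ exists for all $s\geq s_0$.

\subsection{Morrey bounds}
Let $u\in\cS(\Lambda)$ with $\Lambda\geq3$. From \eqref{eq:mono}, \eqref{eq:L2} and the definition of $E$ we obtain
\begin{equation}\label{eq:slice}
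\int w^2\rho\leq C\Lambda,\qquad\int(|\nabla w|^2+|w|^{p+1})\rho\leq C\Lambda+C\int(\partial_sw)^2\rho .
\end{equation}
The last integral has total mass at most $\Lambda$ in $s$. Write $Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0)$. Choosing $z=(x_0,t_0+r^2)$ and integrating \eqref{eq:slice} in $s$, we find
\begin{equation}\label{eq:morrey}
\iint_{Q_r(x_0,t_0)}\big(|\nabla u|^2+|u|^{p+1}+r^{-2}u^2\big)\leq C\Lambda r^{2+\sigma}\qquad\text{if }T_-<t_0-r^2,\ \ t_0+r^2\leq T .
\end{equation}

\subsection{Pohozaev identities}
If $-\Delta v=|v|^{p-1}v+h$ and $Zv:=x\cdot\nabla v+\frac{N-2}2v$, a direct computation shows that
\begin{equation}\label{eq:poh}
\dv\Big(Zv\,\nabla v-x\Big(\frac{|\nabla v|^2}2-\frac{|v|^{p+1}}{p+1}\Big)\Big)=-\frac{(N-2)\delta}{2(p+1)}|v|^{p+1}-h\,Zv .
\end{equation}
Let $W$ be a profile. By interior estimates, $\nabla W$ and $\nabla^2W$ grow at most polynomially. Test \eqref{eq:profile} with $\rho\,y\cdot\nabla W$, with $\rho W$ and with $\rho|y|^2W$, and add the results with weights $1$, $\frac N{p+1}$ and $-\frac1{2(p+1)}$. All terms without derivatives cancel, and what remains is
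\begin{equation}\label{eq:GK}
\int|y|^2|\nabla W|^2\rho=2\sigma\int|\nabla W|^2\rho .
\end{equation}
The second of these tests also gives
\begin{equation}\label{eq:EW}
E(W)=\frac{p-1}{2(p+1)}\int(|\nabla W|^2+\beta W^2)\rho=\frac{p-1}{2(p+1)}\int|W|^{p+1}\rho .
\end{equation}

\subsection{Dependence of constants}
We always assume $0<\delta\leq\min\{1,2(N-2)^{-2}\}$, so that $p\leq6$ and $\sigma\leq\frac12$. The constants $C,c,c_i,\eps_0$ depend only on $N$, and $c_0$ is chosen last. We write $L:=\log\Lambda\geq1$. If $c_0\leq1/e$, then \eqref{eq:small} implies
\begin{equation}\label{eq:omega}
\omega:=\Lambda L^3\,\delta\log(1/\delta)\leq c_0\big(5+\log(1/c_0)\big),
\end{equation}
so we can make $\omega$ as small as we wish.

\section{Pointwise bounds under a scaling invariant smallness assumption}\label{sec:small}
We first show that a large value of $u$ forces a definite amount of energy nearby.

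\begin{lemma}\label{lem:eps}
There is $\eps_0>0$ with the following property. Let $u$ be a solution on $(T_-,T)$, with $T_-<t_0-2R^2$ and $t_0<T$. If $|u(x_0,t_0)|>(R/4)^{-2\beta}$, then $\Theta_u(z,R)>\eps_0$ for some $z\in\overline{Q_R(x_0,t_0)}$.
\end{lemma}

\begin{proof}
We may take $R=1$. Let $K_h:=\overline{B_h(x_0)}\times[t_0-h^2,t_0]$, and let $h\in[0,1]$ maximize $(1-h)^{2\beta}\max_{K_h}|u|$. Choose $z=(a,\tau)\in K_h$ and $\lambda>0$ with $|u(z)|=\max_{K_h}|u|=\lambda^{-2\beta}$. Comparing with $h=0$ gives $\lambda<(1-h)/4$. Since $Q_\lambda(z)\subset K_{h+\lambda}$, we have $|u|\leq2^{2\beta}\lambda^{-2\beta}$ in $Q_\lambda(z)$. The interior H\"older estimate for $u^{z,\lambda}$ then gives $|u|\geq\frac12\lambda^{-2\beta}$ on $B_{c\lambda}(a)\times\{\tau-c^2\lambda^2\}$. By \eqref{eq:L2}, $\Theta_u(z,c\lambda)$ is bounded below by a positive constant, and we conclude by monotonicity.
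\end{proof}

In the class $\cS(\Lambda)$ the Gaussian weight can be removed at a logarithmic cost.

\begin{lemma}\label{lem:epsloc}
There is $c_1>0$ with the following property. Let $u\in\cS(\Lambda)$, $T_-<t_0-R^2$ and $t_0<T$. If
\[
\iint_{Q_R(x_0,t_0)}\big(|\nabla u|^2+R^{-2}u^2\big)\leq c_1L^{-3}R^{2+\sigma},
\]
then $|u(x_0,t_0)|\leq(CL)^\beta R^{-2\beta}$.
\end{lemma}

\begin{proof}
Take $R=1$ and $\ell:=(AL)^{-1/2}$, with $A\geq4$ to be chosen. Let $z=(a,\tau)\in\overline{Q_\ell(x_0,t_0)}$. For $t\in I:=[t_0-3\ell^2,t_0-2\ell^2]$ we have $\ell^2\leq\tau-t\leq3\ell^2$, so $\Theta_u(z,\ell)\leq\Theta_u(z,\sqrt{\tau-t})$. Averaging over $I$,
\[
\Theta_u(z,\ell)\leq C\ell^{-2-\sigma}\int_I\int_{\R^N}\big(|\nabla u|^2+\ell^{-2}u^2\big)e^{-|x-a|^2/(12\ell^2)}\,dx\,dt .
\]
The ball $B_1(x_0)$ contributes at most $C\ell^{-5}c_1L^{-3}\leq CA^{5/2}c_1$. We cover its complement by balls of radius $\ell$ with bounded overlap and apply \eqref{eq:morrey} to each. This part contributes at most $C\Lambda e^{-c/\ell^2}=C\Lambda^{1-cA}$. Choosing first $A$ large and then $c_1$ small, we get $\Theta_u(z,\ell)\leq\eps_0$. By Lemma~\ref{lem:eps}, $|u(x_0,t_0)|\leq(\ell/4)^{-2\beta}$.
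\end{proof}

\section{Limit measures of asymptotically self-similar sequences}\label{sec:limit}
In this section and the next, $u_k\in\cS(\Lambda)$ is asymptotically self-similar and $w_k$ is the function $w_z$ associated with $u_k$ and $z=0$. We do not yet know that $w_k$ converges strongly, so we keep track of the energy that may be lost in the limit.

\begin{lemma}\label{lem:limit}
There are $W\in H^1_{\rm loc}(\R^N)$ and Radon measures $\mu\geq|\nabla W|^2dy$ and $\nu\geq|W|^{p+1}dy$ on $\R^N$ such that, along a subsequence, $w_k\to W$ and $\partial_sw_k\to0$ in $L^2_{\rm loc}(\R^{N+1})$, and
\[
|\nabla w_k|^2\,dy\,ds\rightharpoonup\mu\otimes ds,\qquad|w_k|^{p+1}\,dy\,ds\rightharpoonup\nu\otimes ds .
\]
Moreover, there is $c_2>0$ such that the following holds for $y\in\R^N$ and $0<R\leq(1+|y|)^{-1}$.
\begin{enumerate}[(i)]
\item We have $\mu(B_{R/2}(y))+\nu(B_{R/2}(y))+R^{-2}\int_{B_{R/2}(y)}W^2\leq C\Lambda R^\sigma$.
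\item If
\begin{equation}\label{eq:crit}
\mu(B_R(y))+R^{-2}\int_{B_R(y)}W^2\leq c_2L^{-3}R^\sigma,
\end{equation}
then $w_k\to W$ and $\nabla w_k\to\nabla W$ locally uniformly in $B_{R/4}(y)\times\R$. In $B_{R/4}(y)$ the function $W$ solves \eqref{eq:profile} classically, $|W|\leq(CL)^\beta R^{-2\beta}$, $\mu=|\nabla W|^2dy$ and $\nu=|W|^{p+1}dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\partial_sw_k\to0$ in $L^2_{\rm loc}$, and by \eqref{eq:slice}, $w_k$ is locally bounded in $H^1\cap L^{p+1}(\R^{N+1})$. Hence a subsequence converges in $L^2_{\rm loc}$, and weakly in these spaces, to a function $W$ of $y$ alone. We may assume that $|\nabla w_k|^2$ and $|w_k|^{p+1}$ converge to measures $\tilde\mu$ and $\tilde\nu$. In the limit, \eqref{eq:loc1} says that $\frac12\tilde\mu-\frac1{p+1}\tilde\nu$ is independent of $s$. Since $w_k\nabla w_k\rightharpoonup W\nabla W$, \eqref{eq:loc2} says the same of $\tilde\mu-\tilde\nu$. Thus $\tilde\mu=\mu\otimes ds$ and $\tilde\nu=\nu\otimes ds$, and the lower bounds on $\mu$ and $\nu$ follow from lower semicontinuity.

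If $(1+|y|)R\leq1$, the image of $Q_R(y,-1)$ under the map $(x,t)\mapsto(x/\sqrt{-t},-\log(-t))$ contains $B_{R/2}(y)\times(-R^2/2,0)$ and is contained in $B_{2R}(y)\times(-2R^2,0)$. The Jacobian is comparable to $1$. So (i) follows from \eqref{eq:morrey}.

For (ii), let $I$ be a bounded interval, $s_0\in I$ and $y'\in B_{R/4}(y)$. Rescaling $u_k$ about the origin by the factor $e^{-s_0/2}$ translates $s$ by $s_0$. After this rescaling, the cylinder $Q_{R/4}(y',-1)$ corresponds to a subset of one of finitely many compact sets $\overline{B_{3R/4}(y)}\times[jR^2,(j+2)R^2]$, $j\in\mathbb Z$. On each of these,
\[
\limsup_{k\to\infty}\iint\big(|\nabla w_k|^2+R^{-2}w_k^2\big)\leq2c_2L^{-3}R^{2+\sigma}.
\]
If $c_2$ is small, Lemma~\ref{lem:epsloc} gives $|w_k|\leq(CL)^\beta R^{-2\beta}$ on $B_{R/4}(y)\times I$ for large $k$. The other assertions follow from interior estimates for \eqref{eq:w}.
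\end{proof}

\section{Energy decay in chains of annuli}\label{sec:decay}
The next proposition is the core of the paper. It states that \eqref{eq:crit} holds at every point, at a scale that we can quantify.

\begin{prop}\label{prop:decay}
Assume \eqref{eq:small} with $c_0$ small enough. Then for each $y_0\in\R^N$, condition \eqref{eq:crit} holds at $y=y_0$ for some $R$ with $\delta^{C\Lambda L^3}\leq(1+|y_0|)R\leq1$.
\end{prop}

\begin{proof}
\textit{Step 0: Normalization.} Let $\ell:=\frac14(1+|y_0|)^{-1}$ and
\[
v_k(x,s):=\ell^{2\beta}w_k(y_0+\ell x,s),\qquad V(x):=\ell^{2\beta}W(y_0+\ell x).
\]
We keep the names $\mu$ and $\nu$ for the rescaled measures $A\mapsto\ell^{-\sigma}\mu(y_0+\ell A)$ and $A\mapsto\ell^{-\sigma}\nu(y_0+\ell A)$. Lemma~\ref{lem:limit}(ii) then applies to $V,\mu,\nu$ on every ball with centre in $B_1$ and radius at most $1$. In $B_1$ we have
\begin{equation}\label{eq:vk}
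-\Delta v_k=|v_k|^{p-1}v_k+h_k,\qquad h_k:=-\ell^2\partial_sv_k-b\cdot\nabla v_k-\beta\ell^2v_k,
\end{equation}
where $b(x)=\frac\ell2(y_0+\ell x)$ satisfies $|b|\leq1$. For $j\geq0$ let
\[
A_j:=\{2^{-j-1}\leq|x|<2^{-j}\},\qquad e_j:=\mu(A_j)+\nu(A_j)+\int_{A_j}\frac{V^2}{|x|^2}.
\]
Lemma~\ref{lem:limit}(i) with $R=2\ell$ and Hardy's inequality give
\begin{equation}\label{eq:total}
\mu(B_1)+\nu(B_1)+\int_{B_1}\frac{V^2}{|x|^2}\leq C\Lambda,\qquad\text{hence}\qquad\sum_je_j\leq C\Lambda .
\end{equation}
We call an index $j\geq1$ \emph{exceptional} if $e_{j-1}+e_j+e_{j+1}>c_3L^{-3}$, where $c_3$ is fixed in Steps 1 and 2. By \eqref{eq:total} there are at most $C\Lambda L^3/c_3$ exceptional indices.

\medskip
\textit{Step 1: If $1\leq j\leq1/\delta$ is not exceptional, then near $\overline{A_j}$ the function $V$ is a classical solution, $\mu=|\nabla V|^2dx$ and $\nu=|V|^{p+1}dx$. Moreover,}
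\begin{equation}\label{eq:sob}
\int_{A_j}|V|^{p+1}\leq Cc_3^{2/(N-2)}e_j .
\end{equation}
For $x\in\overline{A_j}$ and $R=2^{-j-2}$, the ball $B_R(x)$ lies in $A_{j-1}\cup A_j\cup A_{j+1}$. Since $j\delta\leq1$, we have $R^\sigma\geq c$. So \eqref{eq:crit} holds on this ball if $c_3$ is small, which proves the first assertion and gives $|V|\leq(CL)^\beta2^{2\beta j}$ on $A_j$. Using $j\delta\leq1$ again, and $\delta L\leq1$, we conclude that
\[
|V|^\delta\leq C\qquad\text{on }A_j,
\]
with $C$ independent of $c_3$. The nonlinearity is therefore effectively critical on $A_j$, and the scaling invariant Sobolev inequality on the annulus gives
\[
\int_{A_j}|V|^{p+1}\leq C\int_{A_j}|V|^{2^*}\leq C\Big(\int_{A_j}|\nabla V|^2+\frac{V^2}{|x|^2}\Big)^{2^*/2}\leq Ce_j^{1+\frac2{N-2}} .
\]
Since $e_j\leq c_3$, this is \eqref{eq:sob}.

\medskip
\textit{Step 2: There are $\theta\in[\frac12,1)$ and $j_0\geq1$, depending only on $N$, with the following property. If $[i-n,i+n]\subset[j_0,1/\delta]$ contains no exceptional index, then $e_i\leq C\Lambda\theta^n$.}

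Let $\Sigma_m:=\sum_{|j-i|\leq m}e_j$. For $0\leq m<n$, choose a cutoff $\chi$ that equals $1$ on the annuli with $|j-i|\leq m$, is supported in those with $|j-i|\leq m+1$, and satisfies $|\nabla\chi|\leq C/|x|$. Testing the equation of $V$ with $\chi^2V$, we get
\[
\int|\nabla(\chi V)|^2=\int\chi^2|V|^{p+1}+\int|\nabla\chi|^2V^2-\int\chi^2V\big(b\cdot\nabla V+\beta\ell^2V\big).
\]
On $A_j$ the last integral is at most $C2^{-j}e_j$ in absolute value. Hardy's inequality for $\chi V$ and \eqref{eq:sob} now give
\[
\Sigma_m\leq C\big(c_3^{2/(N-2)}+2^{-j_0}\big)\Sigma_{m+1}+C(\Sigma_{m+1}-\Sigma_m).
\]
We fix $c_3$ and $j_0$ so that the coefficient of the first term on the right is at most $\frac12$. Then $\Sigma_m\leq C(\Sigma_{m+1}-\Sigma_m)$, that is, $\Sigma_m\leq\theta\Sigma_{m+1}$. Iterating and using \eqref{eq:total} proves the claim.

\medskip
\textit{Step 3: There is $r$ with $\delta^{C\Lambda L^3}\leq r\leq\frac12$ and $\nu(B_r)\leq C\delta^4$.}

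Let $n$ be the least integer with $\theta^n\leq\delta^6$. Then $n\leq C\log(1/\delta)$, and $n\geq j_0$ if $c_0$ is small. Divide the integers from $n$ on into consecutive blocks of length $2n+1$. One of the first $C\Lambda L^3$ blocks contains no exceptional index. Its centre $i$ satisfies
\begin{equation}\label{eq:fit}
n\leq i,\qquad i+n\leq C\Lambda L^3\log(1/\delta)=C\omega/\delta\leq1/\delta,
\end{equation}
where we used \eqref{eq:omega}. By Step 2, $e_i\leq C\Lambda\delta^6$.

Set $r:=2^{-i-1}$. Let $0\leq\chi\leq1$ be a cutoff that equals $1$ on $B_r$ and vanishes outside $B_{2r}$, with $|\nabla\chi|\leq C/r$ and $\nabla\chi$ supported in the interior of $A_i$. We apply \eqref{eq:poh} to \eqref{eq:vk}, multiply by $\chi$, and integrate in $x$ and in $s\in[0,1]$:
\[
c\,\delta\iint\chi|v_k|^{p+1}\leq C\int_0^1\!\!\int_{\operatorname{supp}\nabla\chi}\Big(|\nabla v_k|^2+|v_k|^{p+1}+\frac{v_k^2}{|x|^2}\Big)+\iint\chi\,|h_k|\,|Zv_k| .
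\]
As $k\to\infty$, the first term on the right is at most $Ce_i$. By \eqref{eq:total} and $\partial_sv_k\to0$, the $L^2$ norms of $h_k$ and $Zv_k$ on $\operatorname{supp}\chi\times[0,1]$ are asymptotically at most $C\sqrt\Lambda$ and $Cr\sqrt\Lambda$. Therefore
\[
\delta\,\nu(B_r)\leq Ce_i+C\Lambda r\leq C\Lambda\delta^6 ,
\]
since $r\leq2^{-n}\leq\delta^6$. The claim follows from $\Lambda\delta\leq1$ and \eqref{eq:fit}.

\medskip
\textit{Step 4: Conclusion.} As $N\frac{p-1}{p+1}\geq2$ and $p\leq6$, H\"older's inequality gives
\[
r^{-2}\int_{B_r}V^2\leq C\nu(B_r)^{\frac2{p+1}}\leq C\delta .
\]
Now test \eqref{eq:vk} with $\chi^2v_k$, where $\chi$ is a cutoff between $B_{r/2}$ and $B_r$. Integrating over $s\in[0,1]$, absorbing the terms linear in $\nabla v_k$ and letting $k\to\infty$, we obtain
\[
\mu(B_{r/2})\leq C\nu(B_r)+Cr^{-2}\int_{B_r}V^2\leq C\delta\leq Cc_0L^{-4}.
\]
Since $(r/2)^\sigma\geq c$ by \eqref{eq:fit}, condition \eqref{eq:crit} holds on $B_{r/2}$ if $c_0$ is small. In the original variables this is the claim, with $R=\ell r/2$.
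\end{proof}

\section{Proof of Theorem \ref{thm:apriori} and Corollary \ref{cor:gap}}
\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Take the subsequence of Lemma~\ref{lem:limit}. By Proposition~\ref{prop:decay}, part (ii) of that lemma applies at every $y_0\in\R^N$. This gives the locally uniform convergence, equation \eqref{eq:profile}, and the bound $|W(y_0)|\leq(CL)^\beta R^{-2\beta}$, which implies \eqref{eq:bound}.

Let $z_k\to z$ in $\R^N\times(-\infty,0]$ and $0<r_1<r_2$. The integral $\int_{r_1}^{r_2}\Theta_{u_k}(z_k,r)\,dr$ is a spacetime integral with Gaussian weight, over times that stay in a compact subset of $(-\infty,0)$. By \eqref{eq:morrey} its tails are small uniformly in $k$, so it converges to $\int_{r_1}^{r_2}\Theta_U(z,r)\,dr$. Since $\Theta_{u_k}(z_k,\cdot)$ is monotone and $\Theta_U(z,\cdot)$ is continuous, the convergence also holds for each $r$.
\end{proof}

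\begin{proof}[Proof of Corollary \ref{cor:gap}]
Suppose the statement fails. Then there are $\delta_n\to0$ and $\Lambda_n$ with $\omega_n\to0$, and nonconstant profiles $W_n$ satisfying \eqref{eq:bound}, such that $E(W_n)\leq E(\kappa_n)+o(1)$. By \eqref{eq:bound},
\begin{equation}\label{eq:Mdelta}
\Big(\sup_{B_2}|W_n|\Big)^{\delta_n}\leq e^{C\omega_n}\to1 .
\end{equation}
By \eqref{eq:EW}, both $D_n:=\int|\nabla W_n|^2\rho>0$ and $\int|W_n|^{p_n+1}\rho$ are bounded.

We claim that $\sup_{B_1}|W_n|\to\infty$. Otherwise, along a subsequence, the derivatives of $W_n$ solve linear elliptic equations with uniformly bounded coefficients in $B_1$. Hence $\sup_{B_{1/2}}|\nabla W_n|^2\leq C'D_n$ with $C'$ independent of $n$. Splitting the integral at $|y|=h\leq\frac12$ and using \eqref{eq:GK}, we get
\[
D_n\leq\big(CC'h^N+2\sigma_nh^{-2}\big)D_n ,
\]
which is absurd for small $h$ and large $n$.

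Let $y_n\in B_2$ maximize $(2-|y|)^{2\beta_n}|W_n(y)|$, and write $|W_n(y_n)|=\lambda_n^{-2\beta_n}$. By the claim, $(2-|y_n|)/\lambda_n\to\infty$. The functions $V_n(x):=\lambda_n^{2\beta_n}W_n(y_n+\lambda_nx)$ are bounded by $2^{2\beta_n}$ for $|x|\leq(2-|y_n|)/(2\lambda_n)$. A subsequence therefore converges in $C^1_{\rm loc}(\R^N)$ to a solution of $-\Delta V=|V|^{p_S-1}V$ with $|V(0)|=1$. By \eqref{eq:Mdelta},
\[
\lambda_n^{\sigma_n}=|W_n(y_n)|^{-(N-2)\delta_n/2}\to1 ,
\]
so this rescaling asymptotically preserves the integrals of $|\nabla W_n|^2$ and $|W_n|^{p_n+1}$. Thus $V\in\dot H^1$, and $\int|\nabla V|^2=\int|V|^{2^*}\geq S^{N/2}$, where
\[
S=\pi N(N-2)\big(\Gamma(N/2)/\Gamma(N)\big)^{2/N}
\]
is the best Sobolev constant \cite{Tal}. By \eqref{eq:GK}, $\int|y|^2|\nabla W_n|^2\rho\to0$, which forces $y_n\to0$. Hence $\liminf D_n\geq\rho(0)S^{N/2}$, and \eqref{eq:EW} gives
\[
\liminf_{n\to\infty}E(W_n)\geq\frac1N\Big(\frac S{4\pi}\Big)^{N/2},\qquad\lim_{n\to\infty}E(\kappa_n)=\frac1N\Big(\frac{N-2}4\Big)^{N/2}.
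\]
Since $(\log\Gamma)'(x)<\log x$, we have $\Gamma(N)/\Gamma(N/2)<N^{N/2}$, that is, $S>\pi(N-2)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The last ingredient bounds the energy at points that approach $(a,T)$ from outside every parabolic neighbourhood.

\begin{lemma}[Dimension reduction]\label{lem:red}
Assume \eqref{eq:small}, and let $u\in\cS(\Lambda)$ be defined on $(T_-,T)$ with $T<\infty$. Let $a\in\R^N$ and $z_k=(a_k,\tau_k)$, with $0<d_k:=|a_k-a|\to0$ and $0\leq T-\tau_k=o(d_k^2)$. If $0<r_k=o(d_k)$, then
\[
\limsup_{k\to\infty}\Theta_u(z_k,r_k)\leq E(\kappa).
\]
\end{lemma}

\begin{proof}
We pass to a subsequence along which the $\limsup$ is a limit and $(a_k-a)/d_k\to\xi$. Set $\zeta:=(\xi,0)$. Since $\Theta_u((a,T),r)$ converges as $r\to0$, the sequence $u_k:=u^{(a,T),d_k}$ is asymptotically self-similar. Let $U$ be a limit given by Theorem~\ref{thm:apriori}. The function $\Theta_U(\zeta,\cdot)$ is nonnegative and nondecreasing, being a limit of such functions. Call $\Theta_0$ its limit at $0$. For each $\eps>0$,
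\[
\lim_{k\to\infty}\Theta_u(z_k,r_k)\leq\lim_{k\to\infty}\Theta_u(z_k,\eps d_k)=\Theta_U(\zeta,\eps),
\]
so it suffices to show that $\Theta_0\leq E(\kappa)$.

Let $U_j:=U^{\zeta,1/j}$. Choose $k_j\to\infty$ such that $\tilde u_j:=u_{k_j}^{\zeta,1/j}$ satisfies $|\tilde u_j-U_j|\leq1/j$ on $B_j\times[-j,-1/j]$, and
\[
|\Theta_{u_{k_j}}(\zeta,r)-\Theta_U(\zeta,r)|\leq1/j\qquad\text{for }r=j^{-1/2}\text{ and }r=j^{-3/2}.
\]
By monotonicity, $\Theta_{\tilde u_j}(0,r)\to\Theta_0$ for every $r>0$. So Theorem~\ref{thm:apriori} applies again. Along a subsequence, $\tilde u_j$, and hence $U_j$, converges locally uniformly to a self-similar solution whose profile $\tilde W$ has $E(\tilde W)=\Theta_0$. The self-similarity of $U$ about the origin reads
\[
\xi\cdot\nabla U_j=-\frac1j\big(2\beta+x\cdot\nabla+2t\partial_t\big)U_j .
\]
Passing to the limit in distributions, we see that $\xi\cdot\nabla\tilde W=0$. Consequently
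\[
\int|y|^2|\nabla\tilde W|^2\rho\geq\int(y\cdot\xi)^2|\nabla\tilde W|^2\rho=2\int|\nabla\tilde W|^2\rho .
\]
As $\sigma<1$, identity \eqref{eq:GK} shows that $\tilde W$ is constant. Thus $\Theta_0\in\{0,E(\kappa)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: The restriction of $u$ to $(T/2,T)$ belongs to $\cS(\Lambda)$ with $\Lambda$ depending only on $N$ and $M_0$. Moreover, $u$ is bounded for large $|x|$, uniformly up to time $T$.}

Duhamel's formula shows that $u\in C([0,T);\dot H^1)$. Let $z=(a,\tau)$ with $T/2\leq\tau\leq T$, and let $0<r<\sqrt\tau$. By monotonicity,
\begin{equation}\label{eq:initial}
\Theta_u(z,r)\leq C\tau^{-\sigma/2}\int\big(|\nabla u_0|^2+\tau^{-1}u_0^2\big)e^{-|x-a|^2/(4\tau)}\,dx\leq CT^{-\sigma/2}\|\nabla u_0\|_{L^2}^2,
\end{equation}
where we used the inequalities of H\"older and Sobolev. Comparison with the ODE gives $T\geq\beta\|u_0\|_{L^\infty}^{-(p-1)}$, so the right-hand side is at most
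\[
C\|\nabla u_0\|_{L^2}^2\|u_0\|_{L^\infty}^{(N-2)\delta/2}.
\]
We may assume $M_0\geq3$ and $\delta\leq1/\log M_0$, and then take $\Lambda=CM_0^2$. We choose $\delta_0=cM_0^{-2}\log^{-4}M_0$, so that Theorem~\ref{thm:apriori} and Corollary~\ref{cor:gap} apply.

The middle term in \eqref{eq:initial} tends to $0$ as $|a|\to\infty$, uniformly in $\tau$. Lemma~\ref{lem:eps} with $R^2=T/8$ then bounds $u(x,t)$ for large $|x|$ and $3T/4\leq t<T$.

\medskip
\textit{Step 2: Proof of \eqref{eq:typeI}.} Suppose that $r_k^{2\beta}|u(x_k,t_k)|\to\infty$, where $r_k:=\sqrt{T-t_k}$. Then $t_k\to T$, and by Step 1 we may assume $x_k\to a$. The sequence $u^{(a,T),r_k}$ is asymptotically self-similar, so along a subsequence it is locally bounded at time $-1$ by Theorem~\ref{thm:apriori}. Hence, along this subsequence,
\[
|x_k-a|/r_k\to\infty .
\]
Define $R_k$ by $|u(x_k,t_k)|=2(R_k/4)^{-2\beta}$, so that $R_k/r_k\to0$. Lemma~\ref{lem:eps} provides points $z_k=(a_k,\tau_k)\in\overline{Q_{R_k}(x_k,t_k)}$ with $\Theta_u(z_k,R_k)>\eps_0$. For large $k$ we have $r_k^2\leq T-\tau_k\leq2r_k^2$, and $|a_k-a|/r_k\to\infty$. So Lemma~\ref{lem:red} applies, and for large $k$
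\begin{equation}\label{eq:trap}
\eps_0<\Theta_u(z_k,r)\leq E(\kappa)+\eta_0/2\qquad\text{for all }r\in[R_k,r_k].
\end{equation}
Choose integers $m_k\to\infty$ with $m_k^{2m_k}\leq r_k/R_k$. By the pigeonhole principle there is $\ell_k$ with $[\ell_k/m_k,m_k\ell_k]\subset[R_k,r_k]$ and
\[
\Theta_u(z_k,m_k\ell_k)-\Theta_u(z_k,\ell_k/m_k)\leq\Lambda/m_k .
\]
Then $u_k:=u^{z_k,\ell_k}$ is asymptotically self-similar, and it exists up to time $(T-\tau_k)/\ell_k^2\geq m_k^2$. Let $W$ be a limit profile. By \eqref{eq:trap} and Corollary~\ref{cor:gap}, $W$ is a nonzero constant. Thus $|u_k(\cdot,-1)|\to\kappa$ locally uniformly along a subsequence.

This is incompatible with the long lifespan of $u_k$. Indeed, fix $r>1$. For large $k$ we may apply \eqref{eq:slice} to $u_k$ at the point $(0,r^2-1)$ and scale $r$, which gives
\[
r^{4\beta}\int u_k(ry,-1)^2\rho(y)\,dy\leq C\Lambda .
\]
By Fatou's lemma, $r^{4\beta}\kappa^2\leq C\Lambda$. This is false for large $r$, and \eqref{eq:typeI} follows.

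\medskip
\textit{Step 3: The profiles at the blow-up points.} Let $\vartheta(a):=\lim_{r\to0}\Theta_u((a,T),r)$. By Theorem~\ref{thm:apriori}, along a subsequence of any sequence $s_k\to\infty$, the functions $w_{(a,T)}(\cdot,s_k)$ converge locally uniformly to a profile with energy $\vartheta(a)$. By Corollary~\ref{cor:gap},
\[
\vartheta(a)\in\{0,E(\kappa)\}\cup[E(\kappa)+\eta_0,\infty).
\]
The set $\{a:\vartheta(a)\geq E(\kappa)+\eta_0\}$ is bounded by Step 1 and has no accumulation point by Lemma~\ref{lem:red}. It is therefore finite.

If $\vartheta(a)=0$, then $\Theta_u((a,T),r)<\eps_0$ for some $r>0$. By continuity in $z$ and monotonicity, $\Theta_u(z,r')<\eps_0$ for all $r'\leq r$ and all $z$ near $(a,T)$. By Lemma~\ref{lem:eps}, $a$ is not a blow-up point.

Finally, if $\vartheta(a)=E(\kappa)$, every limit profile equals $\kappa$ or $-\kappa$. Since $w_{(a,T)}(0,s)$ is continuous in $s$, only one of the two can occur, and the whole family converges.
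\end{proof}

\end{document}
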